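\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\El}{\mathcal L}
\newcommand{\En}{\mathcal N}
\newcommand{\Oh}{\mathcal O}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the $L^\infty$-regularity thresholds\\
for a generalized Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexopoulos recently proved that the plane waves of a Gross-Pitaevskii equation
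with gain and nonlinear loss are stable in the modulation space $M^3_{\infty,1}$,
although arbitrarily small $C_b^{k+1}$-perturbations can blow up in $C_b^k$.
We give short proofs of both theorems. Stability follows from one pointwise
change of variables, applied to the low frequencies of the solution, which turns
the critical nonlinearity into the damped direction of the linearization.
Blow-up follows from a superposition of Gaussians and one contraction argument.
The stability proof works in $M^k_{\infty,1}$ for every $k\geq0$ and removes a
logarithm from the decay of the amplitude. In particular, the threshold for
$L^\infty$-bounds is $C^1_b$, which had been left open.
\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{align}\label{GP}
\partial_tu=i\partial_x^2u+\gamma u+\beta|u|^2u,\qquad (x,t)\in\R\times[0,\infty),
\end{align}
where $\Re\gamma>0$, $\Re\beta<0$ and $\Im\beta<0$ throughout. It is a reduced
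model for exciton-polariton condensates, cf.~\cite{WC}. We fix a plane wave
solution
\begin{align}\label{dispersion}
u_p(x,t)=r_0e^{i\omega_0t+ik_0x},\qquad r_0>0,\qquad
i\omega_0=-ik_0^2+\gamma+\beta r_0^2,
\end{align}
and set
\[
c=a+ib=\beta r_0^2,\qquad \kappa=\frac ab,\qquad\text{so that } a,b<0<\kappa.
\]
Perturbations are measured in the spaces $C_b^m$ of functions with bounded
continuous derivatives up to order $m$ (H\"older spaces for $m\notin\N_0$), and
in the modulation spaces $M^k:=M^k_{\infty,1}(\R)$ recalled in
Appendix~\ref{app}. Neither class imposes decay in $x$.

Two mechanisms compete near $u_p$. Low frequencies relax diffusively. Stability
against bounded perturbations in such situations was obtained for the real
Ginzburg-Landau equation in \cite{HdRS} and, by means of the Cole-Hopf
transform, for wave trains in \cite{dR,AdR}. High frequencies disperse and can
focus, which causes the dispersive blow-up studied in \cite{BPSS,HT}. Alexopoulos
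\cite{Al} showed that both effects occur for \eqref{GP}. We reprove the two main
theorems of that paper. The first is \cite[Theorem~1.1]{Al}.

\begin{theorem}[Dispersive blow-up]\label{thm_blow}
Let $k\in\N_0$ and $\varepsilon>0$. There are $C>0$, a function
$u_0\in C_b^{k+1}\cap H^k$ with $\|u_0\|_{W^{k+1,\infty}\cap H^k}<\varepsilon$,
and a solution of\footnote{The propagator acts separately on plane waves and on
the $H^k$-remainder.}
\begin{align}\label{duhamel_u}
u(t)=e^{it\partial_x^2}(u_0+u_p(0))
+\int_0^te^{i(t-s)\partial_x^2}\big(\gamma u(s)+\beta|u(s)|^2u(s)\big)\,ds
\end{align}
such that $u-u_p\in C([0,\frac14],H^k)\cap L^\infty([0,T_0],C_b^k)$ for every
$T_0<\frac14$, and
\[
\|\partial_x^ku(t)\|_\infty\geq-C\log\big(\tfrac14-t\big)
\qquad\text{as } t\uparrow\tfrac14 .
\]
\end{theorem}

The second is \cite[Theorem~1.2]{Al}. There it is proved for $k=3$, with an
additional factor $\log(2+t)$ in the bound on $\tilde A$.

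\begin{theorem}[Nonlinear stability in $M^k_{\infty,1}$]\label{thm_stab}
Let $k\in\N_0$. There are $C,\varepsilon>0$ with the following property. If
$u_0\in M^k$ and $E_0=\|u_0-u_p(0)\|_{M^k}<\varepsilon$, then \eqref{GP} has a
unique mild solution $u\in C([0,\infty),M^k)$ with $u(0)=u_0$. For $k\geq2$ it
is classical and lies in $C^1([0,\infty),M^{k-2})$. We have
$u=(1+\tilde A)e^{i\phi}u_p$ with real $\tilde A,\phi$, and
\[
\|u(t)-u_p(t)\|_{M^k}\leq CE_0,\qquad
\|\tilde A(t)\|_\infty\leq\frac{CE_0}{1+t},\qquad
\|\partial_x^l(\phi(t)-h(t))\|_\infty\leq\frac{CE_0}{(1+t)^{l/2}}
\]
for $t\geq0$ and integers $0\leq l\leq\min\{k,1\}$. Here
\[
h(t)=-\frac ba\log\Big(e^{\frac bat\partial_x^2}e^{A_0-\frac ab\phi_0}\Big)(\cdot-2k_0t),
\qquad A_0+i\phi_0=\log\frac{u_0}{u_p(0)} .
\]
\end{theorem}

Together the theorems give a threshold at every level of regularity. The case
$k=3$ is \cite[Corollary~1.3]{Al}.\footnote{That corollary prints $C_b^4$ for the
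regularity of the solution before blow-up. We read this as $C_b^3$, which is
what the theorem it is deduced from provides.}

\begin{corollary}[The $C_b^{k+1}$-threshold]\label{cor}
Let $k\in\N_0$ and $\sigma>0$. If $E_0=\|u(0)-u_p(0)\|_{C_b^{k+1+\sigma}}$ is
sufficiently small, then the solution is global and
$\|u(t)-u_p(t)\|_{C_b^k}\leq CE_0$ for all $t\geq0$. In contrast, there are
arbitrarily small perturbations in $C_b^{k+1}$ for which $\|u(t)\|_{C_b^k}$ is
finite for $t<\frac14$ and diverges at least logarithmically as
$t\uparrow\frac14$.
\end{corollary}
\begin{proof}
Combine the two theorems with
$C_b^{k+1+\sigma}\hookrightarrow M^k\hookrightarrow C_b^k$.
\end{proof}

\paragraph*{Notation.}
We write $\jb t=1+|t|$ and denote the Fourier multiplier with symbol $m$ by
$m(D)$. The spectrum of a function is the support of its Fourier transform.
We write $X\lesssim Y$ if $X\leq CY$ with $C$ independent of time, of the data
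and of the solution, and $X\simeq Y$ if also $Y\lesssim X$. We identify $\C$ with
$\R^2$. Thus $c$ is also the vector $(a,b)^T$, and $\Re$ is the row $(1,0)$.

\subsection{Outline and strategy of proof}

Sections~\ref{sec_pert} and~\ref{sec_lin} treat the linearization $\El$. At zero
frequency it has the neutral direction $i$ and the damped direction $c$. On
forcing terms parallel to $c$, the semigroup gains a factor $\jb t^{-1}$.

The stability proof in Section~\ref{sec_stab} has to overcome two obstacles.
First, the equation in polar coordinates loses derivatives. We therefore use polar
coordinates $e^{\alpha+i\theta}$ only for the low frequencies of the solution,
where derivatives cost nothing. The high frequencies stay in the original
semilinear equation, where they are exponentially damped. Second, the polar
equation contains the term $-i\theta_x^2$. It points in the neutral direction and
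decays only like $t^{-1}$. For the unknown
\[
W=e^{-\kappa\theta}\alpha+\frac i\kappa\big(1-e^{-\kappa\theta}\big)
\]
the linear part is still $\El$, but the critical term becomes a real multiple of
$(\kappa+i)\theta_x^2$. Since $\kappa+i=c/b$, it now points in the damped
direction, and Duhamel's formula for $W$ closes directly. This replaces the
splitting of the phase into two Duhamel integrals, the comparison of $e^{t\El}$
with the heat semigroup, and the interpolation argument of \cite{Al}.

In Section~\ref{sec_blow} we take a superposition of Gaussians as blow-up datum.
Its free evolution is explicit and has size $|\log(\frac14-t)|$. Every power of
this logarithm is integrable, so we can build it into the norm of a contraction
argument that covers all $k$. This replaces the oscillatory integrals, Strichartz
estimates and fractional Leibniz rule used in \cite{Al}.

We invoke no result of \cite{Al}, but we keep its setting: the multiplicative
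perturbation, the spaces $M^k$, and the comparison of $\El$ with a damped
Schr\"odinger operator. The time-weighted $L^\infty$-iteration is that of
\cite{HdRS}. The imaginary part of $W$ is a Cole-Hopf variable, as in
\cite{dR,AdR,Al}; the point here is to give the amplitude the same weight.
Frequency filters in diffusive stability go back to \cite{Sch}, and
Lemma~\ref{lem_average} is a commutator estimate in the manner of \cite{CET}. Our
blow-up datum is a variant of the chirps of \cite{BPSS}. Bounding the Duhamel
term by the dispersive estimate is an idea of \cite{HT}, also used in \cite{Al}.

\section{Perturbation equations and spectral analysis}\label{sec_pert}

\subsection{Formulation of perturbation equations}

Put
\begin{align}\label{ansatz}
u(x,t)=u_p(x,t)\big(1+w(x-2k_0t,t)\big),\qquad q=|1+w|^2-1 .
\end{align}
By \eqref{dispersion}, equation \eqref{GP} is equivalent to
\begin{align}\label{eq_w}
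\partial_tw=iw_{xx}+cq(1+w)=\El w+\En(w),\qquad
\El w=iw_{xx}+2c\Re w,\qquad \En(w)=c\big(qw+|w|^2\big).
\end{align}
The nonlinearity is a sum of quadratic and cubic monomials in $w$ and $\bar w$.

By Lemma~\ref{lem_mod}, $\En$ is Lipschitz on bounded subsets of $M^k$, and $\El$
is a bounded real-linear perturbation of a generator on $M^k$. Hence every
$w_0\in M^k$ gives a unique maximal mild solution $w\in C([0,T_{\max}),M^k)$,
whose norm is unbounded if $T_{\max}<\infty$; see \cite[Theorem~6.1.4]{Pazy}.
Mild solutions are exactly the distributional solutions in this class. By the
same lemma, \eqref{ansatz} preserves the class, and
$\|u(t)-u_p(t)\|_{M^k}\simeq\|w(t)\|_{M^k}$. For $k\geq2$ the right-hand side of
\eqref{GP} is continuous in $M^{k-2}$, so $u$ is classical.

\subsection{Spectral stability}

The symbol of $\El$ and its eigenvalues are
\[
L(\xi)=\begin{pmatrix}2a&\xi^2\\2b-\xi^2&0\end{pmatrix},\qquad
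\lambda_\pm(\xi)=a\pm\sqrt{a^2+2b\xi^2-\xi^4}.
\]
The trace is $2a<0$ and the determinant is $\xi^2(\xi^2-2b)$, so
$\Re\lambda_\pm(\xi)<0$ for $\xi\neq0$. Fix $\xi_0>0$ such that the radicand is
positive for $|\xi|\leq2\xi_0$. For these $\xi$, let $P(\xi)$ be the
eigenprojection of $\lambda_+(\xi)$. Finally, let $L_0(\xi)$ be the symbol of
$w\mapsto iw_{xx}+cw$. Then
\begin{align}\label{def_R}
e^{t\El}=e^{ct}e^{it\partial_x^2}+R(t,D),\qquad
R(t,\xi)=e^{tL(\xi)}-e^{tL_0(\xi)} .
\end{align}

\begin{proposition}\label{prop_symbol}
\begin{enumerate}
\item[(i)] For $|\xi|\leq2\xi_0$ we have $\lambda_-\leq a$,
$\lambda_+\leq-\xi^2/\kappa$ and $|\lambda_+'|\lesssim|\xi|$. The functions $P$,
$\xi^{-2}(1,0)P$, $\xi^{-2}Pc$ and $\xi^{-4}(1,0)Pc$ are smooth on this interval.
\item[(ii)] There is $\delta\in(0,|a|)$ such that
\[
|R(t,\xi)|\lesssim e^{-\delta t}\jb\xi^{-2},\qquad
|\partial_\xi R(t,\xi)|\lesssim e^{-\delta t}\jb\xi^{-1}
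\]
for $t\geq0$, $|\xi|\geq\xi_0/2$, and also for $0\leq t\leq1$, $\xi\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The bounds follow from $2a\leq\lambda_-<a$ and
$\lambda_+=\xi^2(\xi^2-2b)/\lambda_-$. In particular, $\xi^{-2}\lambda_+$ is
smooth. Moreover,
\[
P=\frac1{\lambda_+-\lambda_-}
\begin{pmatrix}\lambda_+&\xi^2\\2b-\xi^2&-\lambda_-\end{pmatrix},\qquad
Pc=\frac1{\lambda_+-\lambda_-}
\begin{pmatrix}a\lambda_++b\xi^2\\b\lambda_+-a\xi^2\end{pmatrix}.
\]
So $(1,0)P$ and $Pc$ each contain a factor $\xi^2$, and $(1,0)Pc$ is their
product because $P^2=P$.

(ii) With $\mu=\xi^2-b$ we have $L_0=a-\mu J$ and $L=L_0+B$, where
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
B=\begin{pmatrix}a&b\\b&-a\end{pmatrix},\qquad (B-\mu J)^2=|c|^2-\mu^2 .
\]
Let $\mu\geq2|c|$ and $\nu=\sqrt{\mu^2-|c|^2}$. Summing the exponential series
gives
\[
e^{-at}R=(\cos t\nu-\cos t\mu)-\Big(\frac\mu\nu\sin t\nu-\sin t\mu\Big)J
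+\frac{\sin t\nu}\nu B .
\]
Here $\nu-\mu=O(\mu^{-1})$, $\partial_\mu\nu=\mu/\nu=1+O(\mu^{-2})$ and
$\partial_\mu^2\nu=O(\mu^{-3})$. Hence the right-hand side and its
$\mu$-derivative are $O(\jb t^2\mu^{-1})$. As $\partial_\xi=2\xi\partial_\mu$,
both bounds hold in this range for any $\delta<|a|$.

The remaining $\xi$ form a bounded set, on which the claim for $t\leq1$ is clear.
If also $|\xi|\geq\xi_0/2$, then the eigenvalues of $L$ and $L_0$ lie inside one
fixed contour in the open left half-plane. The formula
$e^{tL}=\frac1{2\pi i}\oint e^{t\lambda}(\lambda-L)^{-1}d\lambda$ and its analogue
for $L_0$ then give exponential decay of $R$ and $\partial_\xi R$.
\end{proof}

\section{Linear estimates}\label{sec_lin}

Fix a real even function $\rho\in C_c^\infty((-2\xi_0,2\xi_0))$ with $\rho=1$ on
$[-\xi_0,\xi_0]$. Then $\rho(D)$ is convolution with a real Schwartz function $K$
of integral one, and it commutes with $\El$. We abbreviate
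\[
Q_0=1,\qquad Q_1=\partial_x,\qquad Q_2=\Re .
\]

\begin{proposition}\label{prop_lin}
Let $t\geq0$ and $k\in\N_0$.
\begin{enumerate}
\item[(i)] If $G\in M^k$ has no spectrum in $(-\xi_0,\xi_0)$, then
$\|e^{t\El}G\|_{M^k}\lesssim e^{-\delta t}\|G\|_{M^k}$.
\item[(ii)] If $G,f\in C_b^3$ and $f$ is real-valued, then for $j=0,1,2$,
\[
\|Q_je^{t\El}G\|_\infty\lesssim\jb t^{-\frac j2}\|G\|_{C_b^3},\qquad
\|Q_je^{t\El}(cf)\|_\infty\lesssim\jb t^{-1-\frac j2}\|f\|_{C_b^3}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use \eqref{def_R}. The first term has norm $\lesssim e^{at}\jb t^{1/2}$ on
$M^k$. In the second term we may replace $R$ by $(1-\rho(2\xi))R$, because
$\rho(2D)G=0$. This symbol has $H^1$-norm $\lesssim e^{-\delta t}$ by
Proposition~\ref{prop_symbol}(ii). By Lemma~\ref{lem_CB}, so does the $L^1$-norm
of its kernel.

(ii) Write
\[
e^{tL}=(1-\rho)e^{tL}+\rho e^{t\lambda_-}(1-P)+\rho e^{t\lambda_+}P .
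\]
The first two terms decay exponentially as operators from $C_b^3$ to $C_b^1$.
For the first this follows from (i) and
$C_b^3\hookrightarrow M^1\hookrightarrow C_b^1$, and for the second from
$\lambda_-\leq a$ and Lemma~\ref{lem_CB}. By Proposition~\ref{prop_symbol}(i),
the third term contributes symbols
\[
m(\xi)=\xi^n\chi(\xi)e^{t\lambda_+(\xi)},\qquad
\chi\in C_c^\infty((-2\xi_0,2\xi_0)),
\]
with $n=j$ in the first estimate and $n=j+2$ in the second. The bounds on
$\lambda_+$ and $\lambda_+'$ give $\|m\|_{L^2}\lesssim\jb t^{-\frac n2-\frac14}$
and $\|m'\|_{L^2}\lesssim\jb t^{-\frac n2+\frac14}$. By Lemma~\ref{lem_CB}, the
kernel has $L^1$-norm $\lesssim\jb t^{-n/2}$.
\end{proof}

\section{Nonlinear stability analysis}\label{sec_stab}

\subsection{Nonlinear decomposition}

Let $w$ be the maximal solution of \eqref{eq_w} with $w(0)=w_0\in M^k$. Set
\[
y=K*w,\qquad z=w-y,\qquad p=|1+y|^2-1,
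\]
and define the continuous function
\[
\eta(t)=\sup_{0\leq s\leq t}\Big(\|y(s)\|_\infty+\jb s^{\frac12}\|y_x(s)\|_\infty
+\jb s\|p(s)\|_\infty+\jb s\|z(s)\|_{M^k}\Big).
\]
Fix $t<T_{\max}$ and assume $\eta:=\eta(t)\leq\eta_0$, where
$\eta_0\leq\frac12$ is a small constant chosen below. All functions are evaluated
at a time $s\in[0,t]$. We write $F=\Oh(X)$ if $\|F\|_{C_b^m}\leq C_mX$ for every
$m\in\N_0$. This notation is compatible with products and with $\partial_x$.

For functions with spectrum in $[-4\xi_0,4\xi_0]$, Bernstein's inequality bounds
every $C_b^m$-norm, and hence the $M^k$-norm, by the supremum norm. Therefore
\begin{align}\label{bounds_y}
y=\Oh(\eta),\qquad y_x=\Oh(\eta\jb s^{-\frac12}),\qquad p=\Oh(\eta\jb s^{-1}).
\end{align}
Since $w=y+z$ and $q=p+2\Re((1+\bar y)z)+|z|^2$, we obtain
\begin{align}\label{bounds_w}
\|w\|_{M^k}\lesssim\eta,\qquad \|q\|_{M^k}\lesssim\eta\jb s^{-1}.
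\end{align}

We first show that $y$ almost solves the same equation as $w$.

\begin{lemma}\label{lem_average}
Let $g_1=K*|w|^2-|y|^2$ and $g_2=K*(qw)-y\,(K*q)$. Then $g_1$ is real, and
\begin{align}\label{eq_y}
\partial_ty=iy_{xx}+c(p+g_1)(1+y)+cg_2,\qquad
g_1=\Oh(\eta^2\jb s^{-1}),\qquad g_2=\Oh(\eta^2\jb s^{-\frac32}).
\end{align}
\end{lemma}

\begin{proof}
To get the equation, convolve \eqref{eq_w} with $K$ and use $K*q=p+g_1$. Since
$K$ is real with integral one,
\[
g_1(x)=\int K(x-x')\,|w(x')-y(x)|^2\,dx',\qquad
g_2(x)=\int K(x-x')\,q(x')\big(w(x')-y(x)\big)\,dx' .
\]
Here
\[
|w(x')-y(x)|\leq\|z\|_\infty+|x-x'|\,\|y_x\|_\infty
\lesssim\eta\jb s^{-\frac12}\jb{x-x'} .
\]
With \eqref{bounds_w}, this gives the claimed bounds in $L^\infty$. Both
functions have spectrum in $[-4\xi_0,4\xi_0]$, so the bounds extend to all
derivatives.
\end{proof}

By \eqref{eq_y}, $y$ is continuously differentiable in time with values in every
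$C_b^m$. As $|y|\leq\frac12$, we may define
\[
\psi=\alpha+i\theta=\log(1+y),\qquad \Gamma=e^{-\kappa\theta},\qquad
W=\Gamma\alpha+\frac i\kappa(1-\Gamma).
\]
The next proposition is the main step.

\begin{proposition}\label{prop_W}
We have
\[
\partial_tW=\El W+cf+G,\qquad f=\Oh(\eta^2\jb s^{-1}),\qquad
G=\Oh(\eta^2\jb s^{-\frac32}),
\]
where $f=\Gamma(g_1-\theta_x^2/b)$ is real-valued.
\end{proposition}

\begin{proof}
Dividing \eqref{eq_y} by $1+y$ yields
\[
\partial_t\psi=i\psi_{xx}+i\psi_x^2+c(e^{2\alpha}-1+g_1)+\frac{cg_2}{1+y}.
\]
From this, $\alpha=\frac12\log(1+p)$, \eqref{bounds_y} and \eqref{eq_y}, we get
\[
\Gamma=\Oh(1),\qquad \alpha=\Oh(\eta\jb s^{-1}),\qquad
\psi_x,\ \partial_t\psi=\Oh(\eta\jb s^{-\frac12}).
\]
This proves the bound on $f$. Let $\equiv$ denote equality up to
$\Oh(\eta^2\jb s^{-3/2})$. Then $g_2\equiv0$, and the product of $\alpha$ or
$\alpha_x$ with any of $\alpha$, $\psi_x$, $\theta_x$, $\partial_t\theta$ is
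$\equiv0$. For $\partial\in\{\partial_t,\partial_x\}$, the definition of $W$ gives
\[
\partial W=\Gamma(\partial\psi-\kappa\alpha\,\partial\theta)
\equiv\Gamma\,\partial\psi .
\]
Consequently,
\begin{align*}
\partial_tW&\equiv\Gamma\big(i\psi_{xx}-i\theta_x^2+2c\alpha+cg_1\big),\\
W_{xx}&\equiv\Gamma\big(\psi_{xx}-\kappa\theta_x\psi_x\big)
\equiv\Gamma\big(\psi_{xx}-i\kappa\theta_x^2\big).
\end{align*}
Using $\Re W=\Gamma\alpha$ and $\kappa+i=c/b$, we conclude that
\[
\partial_tW-iW_{xx}-2c\Re W\equiv\Gamma\big(cg_1-(\kappa+i)\theta_x^2\big)=cf .
\qedhere
\]
\end{proof}

\subsection{Nonlinear iteration}

We now prove Theorem~\ref{thm_stab}. Put $X=\|w_0\|_{M^k}+\eta^2$.

\medskip\noindent\textbf{Bounds on $y$, $y_x$ and $p$.}
The map $y\mapsto W$ is smooth near $0\in\R^2$, fixes $0$, and has the identity as
its Jacobian there. We choose $\eta_0$ so small that it is a diffeomorphism on a
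neighborhood of $\{|y|\leq\eta_0\}$. Then
$\|W(0)\|_{C_b^3}\lesssim\|w_0\|_{M^k}$, and pointwise
\[
|y|\lesssim|W|,\qquad |y_x|\lesssim|W_x|,\qquad
|p|\lesssim|\alpha|\lesssim|\Re W| .
\]
Duhamel's formula and Propositions~\ref{prop_W} and~\ref{prop_lin}(ii) give, for
$j=0,1,2$,
\[
\|Q_jW(s)\|_\infty\lesssim\frac{\|w_0\|_{M^k}}{\jb s^{j/2}}
+\eta^2\int_0^s\bigg(\frac1{\jb{s-\tau}^{1+j/2}\jb\tau}
+\frac1{\jb{s-\tau}^{j/2}\jb\tau^{3/2}}\bigg)d\tau
\lesssim\frac X{\jb s^{j/2}} .
\]
The last step follows by splitting the integral at $s/2$. Hence
\[
\|y\|_\infty+\jb s^{\frac12}\|y_x\|_\infty+\jb s\|p\|_\infty\lesssim X .
\]

\medskip\noindent\textbf{Bound on $z$.}
Applying $1-\rho(D)$ to \eqref{eq_w} gives $\partial_tz=\El z+cH$, where
\[
H=(1-\rho(D))\big(qw+|w|^2\big)
=(1-\rho(D))(qw)+\Re\big((\bar w+\bar y)z\big)-g_1 .
\]
By the first expression, $H$ has no spectrum in $(-\xi_0,\xi_0)$, and the same is
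true of $z(0)$. By the second expression and \eqref{bounds_y}--\eqref{eq_y}, we
have $\|H\|_{M^k}\lesssim\eta^2\jb s^{-1}$. Proposition~\ref{prop_lin}(i) yields
\[
\|z(s)\|_{M^k}\lesssim e^{-\delta s}\|w_0\|_{M^k}
+\eta^2\int_0^se^{-\delta(s-\tau)}\jb\tau^{-1}\,d\tau\lesssim\jb s^{-1}X .
\]

\medskip\noindent\textbf{Conclusion.}
There is thus a constant $C$ such that
\[
\eta(t)\leq C\big(\|w_0\|_{M^k}+\eta(t)^2\big)\qquad
\text{whenever }\eta(t)\leq\eta_0 .
\]
After enlarging $C$, we also have $\eta(0)\leq C\|w_0\|_{M^k}$ for
$\|w_0\|_{M^k}\leq1$. If $0<2C\|w_0\|_{M^k}\leq\min\{\eta_0,\frac1{4C}\}$, then
$\eta(t)$ cannot reach the value $2C\|w_0\|_{M^k}$. By continuity,
$\eta(t)\lesssim\|w_0\|_{M^k}\simeq E_0$ for all $t<T_{\max}$. Now
\eqref{bounds_w} shows that $T_{\max}=\infty$ and
$\|u(t)-u_p(t)\|_{M^k}\lesssim E_0$.

Up to the translation in \eqref{ansatz}, we have $\tilde A=|1+w|-1$ and
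$\phi=\arg(1+w)$. Hence
\[
|\tilde A|\leq\|q\|_\infty\lesssim E_0\jb t^{-1},\qquad |\phi|\lesssim E_0,\qquad
|\phi_x|\lesssim\|y_x\|_\infty+\|z_x\|_\infty\lesssim E_0\jb t^{-\frac12},
\]
where the last bound requires $k\geq1$. Finally, for $l\leq\min\{k,1\}$ the
function $F=e^{A_0-\kappa\phi_0}-1$ satisfies $\|F\|_{C_b^l}\lesssim E_0$. The
heat kernel bound
$\|\partial_x^le^{\frac bat\partial_x^2}F\|_\infty\lesssim\jb t^{-l/2}\|F\|_{C_b^l}$
gives $\|\partial_x^lh(t)\|_\infty\lesssim E_0\jb t^{-l/2}$. The estimate on
$\phi-h$ follows from the triangle inequality. \qed

\section{Proof of the dispersive blow-up}\label{sec_blow}

\subsection{Linear estimates}

For $0\leq t<\frac14$ put $\ell(t)=\log\frac2{1-4t}$, so that $\ell(t)\geq\log2$.

\begin{lemma}\label{lem_gauss}
The function $g(x)=\int_0^1e^{-(r^2+i)x^2}\,dr$ belongs to $C_b^1\cap L^2$. For
$0\leq t<\frac14$ we have $e^{it\partial_x^2}g\in C_b$ and
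$\|e^{it\partial_x^2}g\|_\infty\simeq\ell(t)$.
\end{lemma}

\begin{proof}
From $\int_0^1e^{-r^2x^2}dr\lesssim\jb x^{-1}$ we get $|g|\lesssim\jb x^{-1}$ and
$|g'|\lesssim1$. The integral defining $g$ converges absolutely in $L^2$, so we
may evolve each Gaussian separately:
\[
e^{it\partial_x^2}g(x)=\int_0^1\zeta^{-\frac12}
\exp\Big(-\frac{r^2+i}\zeta x^2\Big)dr,\qquad \zeta=1-4t+4itr^2 .
\]
Since $\Re\frac{r^2+i}\zeta=r^2|\zeta|^{-2}\geq0$, the integrand has modulus at
most $|\zeta|^{-1/2}$. This also gives continuity in $x$. At $x=0$ its real part
is at least $|2\zeta|^{-1/2}$, because $0\leq\arg\zeta\leq\frac\pi2$. Finally,
$|\zeta|\simeq1-4t+r^2$, so
\[
\|e^{it\partial_x^2}g\|_\infty\simeq\int_0^1\frac{dr}{\sqrt{1-4t+r^2}}
=\operatorname{arsinh}\frac1{\sqrt{1-4t}}\simeq\ell(t). \qedhere
\]
\end{proof}

Let $0<t\leq\frac14$. Since $|R(t,\xi)|\lesssim\jb\xi^{-2}$, the operator $R(t,D)$
is bounded on $H^k$ and maps both $L^1$ and $L^2$ into $C_b$, uniformly in $t$.
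The operator $e^{it\partial_x^2}$ is unitary on $H^k$ and has a kernel of modulus
$(4\pi t)^{-1/2}$. Thus \eqref{def_R} gives
\begin{align}\label{dispersive}
\|e^{t\El}F\|_{H^k}\lesssim\|F\|_{H^k},\qquad
\|e^{t\El}F\|_{C_b^k}\lesssim t^{-\frac12}\|F\|_{W^{k,1}} .
\end{align}

Let $T=(1+\partial_x)^{-1}$ be convolution with $e^{-x}\mathbf 1_{x>0}$. As
$\partial_xT=1-T$, this operator gains one derivative in both $C_b^m$ and $H^m$.
For small $\epsilon>0$ we choose
\[
w_0=\epsilon\,T^kg,\qquad \|w_0\|_{C_b^{k+1}\cap H^k}\lesssim\epsilon .
\]
Then $\partial_x^kw_0=\epsilon(1-T)^kg=\epsilon(g+g_*)$ with $g_*\in H^1$. Both
$e^{t\El}g_*$ and $R(t,D)g$ stay bounded in $C_b$, and therefore
\begin{align}\label{linear_blow}
\big\|\partial_x^ke^{t\El}w_0-\epsilon e^{ct}e^{it\partial_x^2}g\big\|_{C_b}
\lesssim\epsilon,\qquad 0\leq t<\tfrac14 .
\end{align}

\subsection{Finite time blow-up}

\begin{proof}[Proof of Theorem~\ref{thm_blow}]
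Let $Y$ be the Banach space of all $w\in C([0,\frac14],H^k)$ for which
\[
\|w\|_Y=\sup_{t\leq\frac14}\|w(t)\|_{H^k}
+\sup_{t<\frac14}\frac{\|w(t)\|_\infty}{\ell(t)}<\infty .
\]
We have $\|e^{t\El}w_0\|_Y\lesssim\epsilon$. For $k\geq1$ this follows from
Sobolev's embedding, and for $k=0$ from \eqref{linear_blow} and
Lemma~\ref{lem_gauss}. For $w\in Y$ and $F,\tilde F\in H^k$,
\[
\|F\tilde F\|_{W^{k,1}}\lesssim\|F\|_{H^k}\|\tilde F\|_{H^k},\qquad
\|w(s)F\|_{H^k}\lesssim\ell(s)\|w\|_Y\|F\|_{H^k} .
\]
The second bound is H\"older's inequality for $k=0$ and the algebra property of
$H^k$ for $k\geq1$. Since $\En$ consists of quadratic and cubic monomials, all
$w,\tilde w$ in the unit ball of $Y$ satisfy
\begin{align}\label{bound_N}
\|\En(w(s))-\En(\tilde w(s))\|_{H^k\cap W^{k,1}}
\lesssim\ell(s)^2\big(\|w\|_Y+\|\tilde w\|_Y\big)\|w-\tilde w\|_Y .
\end{align}
For $s<t\leq\frac14$ we have $\ell(s)\leq\log\frac1{2(t-s)}$, so
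$\int_0^t(t-s)^{-1/2}\ell(s)^2\,ds\lesssim1$. By \eqref{dispersive}, the Duhamel
term $I(w)(t)=\int_0^te^{(t-s)\El}\En(w(s))\,ds$ therefore lies in $Y$, and
\[
\sup_{t\leq\frac14}\|I(w)(t)-I(\tilde w)(t)\|_{H^k\cap C_b^k}
\lesssim\big(\|w\|_Y+\|\tilde w\|_Y\big)\|w-\tilde w\|_Y .
\]
Hence, for small $\epsilon$, the map $w\mapsto e^{t\El}w_0+I(w)$ is a contraction
on a ball of radius $C\epsilon$ in $Y$.

The fixed point satisfies $\sup_t\|I(w)(t)\|_{C_b^k}\lesssim\epsilon^2$. So
\eqref{linear_blow} remains true with $w(t)$ in place of $e^{t\El}w_0$. The
derivatives of order below $k$ are bounded by the $H^k$-norm. By
Lemma~\ref{lem_gauss}, $w$ is bounded in $C_b^k$ on $[0,T_0]$ for each
$T_0<\frac14$, and $\|\partial_x^kw(t)\|_\infty\gtrsim\epsilon\ell(t)$ for $t$
close to $\frac14$.

Define $u$ by \eqref{ansatz} and put $u_0=u_p(0)w_0$. For small $\epsilon$, this
datum has norm less than $\varepsilon$. By the Leibniz rule, $u-u_p$ has the same
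regularity as $w$, and $\partial_x^ku$ differs from
$u_p\,\partial_x^kw(\cdot-2k_0t,t)$ by a uniformly bounded function. This gives
the blow-up rate. Lastly, $u-u_p$ solves a Schr\"odinger equation with forcing
$\gamma(u-u_p)+\beta(|u|^2u-r_0^2u_p)$, which lies in $L^1([0,\frac14],H^k)$ by
\eqref{bound_N}. Adding its Duhamel formula to that of $u_p$ gives
\eqref{duhamel_u}.
\end{proof}

\section{Discussion}

Section~6.1 of \cite{Al} asks for the regularity threshold that separates global
$L^\infty$-bounds from $L^\infty$-blow-up near $u_p$. By Corollary~\ref{cor} with
$k=0$, the threshold is $C_b^1$. The improvement needs no additional argument,
because Section~\ref{sec_stab} only ever differentiates smooth functions built
from the low frequencies. We do use that the phase is small, so the question in
\cite[Section~6.2]{Al} on large initial phases is not addressed here.

\appendix
\section{Auxiliary lemmas}\label{app}

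Fix $\chi\in C_c^\infty((-1,1))$ with $\chi\geq0$ and
$\sum_{n\in\mathbb Z}\chi(\cdot-n)=1$, and put $\Box_n=\chi(D-n)$. The space $M^k$
consists of the tempered distributions with
\[
\|f\|_{M^k}=\sum_{n\in\mathbb Z}\jb n^k\|\Box_nf\|_\infty<\infty .
\]
This norm is equivalent to the one defined by the short-time Fourier transform
and used in \cite{Al}; see \cite[Proposition~2.1]{WH}. Recall Bernstein's
inequality: if $f\in L^\infty$ has spectrum in $[-\Lambda,\Lambda]$, then
$\|f'\|_\infty\leq\Lambda\|f\|_\infty$.

\begin{lemma}\label{lem_mod}
Let $k\in\N_0$.
\begin{enumerate}
\item[(i)] $M^k$ is a Banach space, complex conjugation is bounded on it, and
$\|fg\|_{M^k}\lesssim\|f\|_{M^k}\|g\|_{M^k}$.
\item[(ii)] $e^{it\partial_x^2}$ is a strongly continuous group on $M^k$ with norm
$\lesssim\jb t^{1/2}$.
\item[(iii)] Translations form a strongly continuous group of isometries on $M^k$,
and $\|F*f\|_{M^k}\leq\|F\|_{L^1}\|f\|_{M^k}$.
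\item[(iv)] $\partial_x\colon M^{k+1}\to M^k$ is bounded, and
$C_b^m\hookrightarrow M^k\hookrightarrow C_b^k$ for $m>k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are standard. See \cite[Theorem~2]{CHKP} for (i), and
\cite{BGOR} or \cite[Theorem~10 and the remarks after it]{CHKP} for (ii). The
operators $\Box_n$ commute with translations and convolutions, and
$\|\partial_x\Box_nf\|_\infty\leq\jb n\|\Box_nf\|_\infty$. Together with dominated
convergence, this gives (iii) and all of (iv) except the first embedding. That
embedding follows from $\|\Box_nf\|_\infty\lesssim\jb n^{-m}\|f\|_{C_b^m}$, which
is the usual Littlewood-Paley bound at frequencies of size $\jb n$.
\end{proof}

The last lemma is the classical Carlson-Beurling inequality. It applies entrywise
to matrix-valued symbols.

\begin{lemma}\label{lem_CB}
If $m\in H^1(\R)$, then $m(D)$ is convolution with a function $F$ satisfying
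$\|F\|_{L^1}\lesssim\|m\|_{L^2}^{1/2}\|m'\|_{L^2}^{1/2}$.
\end{lemma}

\begin{proof}
Apply the Cauchy-Schwarz inequality on $\{|x|\leq r\}$ and on $\{|x|>r\}$. By
Plancherel's theorem,
$\|F\|_{L^1}\lesssim r^{1/2}\|m\|_{L^2}+r^{-1/2}\|m'\|_{L^2}$. Now optimize in $r$.
\end{proof}

\end{document}
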